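# On an entropic lattice Boltzmann method for viscous relativistic flows at arbitrary Lorentz factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we construct a lattice Boltzmann scheme for viscous relativistic fluids with no upper limit on the Lorentz factor $\gamma$ or on the temperature. We first show that scalar equilibria, of whatever order, need more than $4\gamma^2-7$ velocities to be nonnegative and give the exact stress tensor. Vector populations attached to tilted spacelike hyperplanes avoid this bound with four velocities. The resulting scheme is explicit and local, and streams exactly. For all physical data and all viscosities, it keeps density and pressure positive and the flow subluminal, and it obeys a fully discrete H-theorem. Finally, we prove that, for smooth flows of any amplitude, the nonlinear scheme reproduces relativistic Navier–Stokes hydrodynamics with independently prescribed shear viscosity, bulk viscosity and conductivity. The error is $O(\mathrm{Kn}^2+\delta t^2)$, uniformly in the ratio of the Knudsen number to the time step.

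## I. Introduction

The quark-gluon plasma produced in heavy-ion collisions is a relativistic fluid of small but measurable viscosity. Its simulation requires a method that survives fast flows and shock waves, and whose dissipation is the physical one.

The relativistic lattice Boltzmann (RLB) model [1] addresses this task with exact streaming and local collisions. Hupp, Mendoza, Bouras, Succi and Herrmann [2] improved its stability with a quadratic equilibrium. They placed its domain of validity at $\gamma<2$ and $\zeta=m/T>1$, found that viscous results depend on the lattice speed, and suggested larger lattices and relativistic H-theorems as the way forward.

Since then, higher-order quadratures have improved the dissipation [3], covered all values of $\zeta$ [4], and reached the ballistic regime [5]. With flux limiters and added bulk viscosity, flows with $\gamma\sim10$ have been simulated [6]. These models rest on truncated polynomial equilibria. To our knowledge, none has a proof of positivity, an H-theorem or an error estimate.

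A second line of work uses vector populations, whose equilibria and kinetic entropies go back to Bouchut and to Aregba-Driollet and Natalini [7]. Entropy-stable [8] and positivity-preserving [9] versions exist, and the ideal ultrarelativistic fluid has been treated numerically [10]. Wissocq and Abgrall [11] showed by a Chapman–Enskog expansion that a collision matrix can produce a prescribed diffusion. Convergence of lattice Boltzmann schemes is known for scalar conservation laws and in the incompressible limit [12]. For nonlinear hyperbolic systems it was recently described as a remaining challenge [13].

Here we build on these ideas to obtain positivity, an H-theorem and the correct viscosity in a single relativistic scheme, for every $\gamma$ and $\zeta$. The main result is the nonlinear error estimate of Theorem 2. The study is entirely analytical.

Section II gives the hydrodynamic equations and the limit on scalar models. Section III presents the scheme and its H-theorem, and Section IV proves convergence. Section V compares the result with other methods and states its limitations.

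## II. Relativistic hydrodynamics and scalar lattice models

We set $c=k_B=1$, use the metric $g=\mathrm{diag}(1,-1,-1,-1)$, and work in the periodic unit cube. Repeated Greek indices and spatial indices $a,b$ are summed. The velocity label $i$ is summed only where shown. Arrays carry the Euclidean norm $|\cdot|$ in fixed units.

### A. Conservation laws and dissipative currents

Consider a Maxwell–Jüttner gas with mass $m\ge0$, degeneracy $d_G$ and four-velocity $u^\mu=\gamma(1,\vec v)$. Put $\alpha=\mu/T$, $\beta_\nu=u_\nu/T$, $z=(\alpha,-\beta_\nu)$ and $\phi=(1,p^\nu)$. The ideal currents and the entropy current follow from one potential:

$$
X^\mu(z)=\int p^\mu e^{z\cdot\phi}\,d\Gamma_p,\qquad
J^\mu=\nabla_zX^\mu=(nu^\mu,T^{\mu\nu}),\qquad
S^\mu=X^\mu-z\cdot J^\mu=su^\mu . \tag{1}
$$

Here $d\Gamma_p=d_G\,d^3p/[(2\pi)^3p^0]$ and $T^{\mu\nu}=(e+P)u^\mu u^\nu-Pg^{\mu\nu}$, with $e\ge3P$. The conserved densities $U=J^0$ range over the open convex cone

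$$
\mathcal C=\Big\{(N,E,\vec j):\ N>0,\ E>\sqrt{m^2N^2+|\vec j|^2}\Big\}
$$

and determine $z$ (see Lemma 1). We write $W=\partial U/\partial z$ and $A^a=\partial J^a/\partial U$. The matrices $\partial J^\mu/\partial z$ are symmetric, so the ideal equations read $\partial_tz=-A^{aT}\partial_az$.

Let the shear viscosity, bulk viscosity and conductivity be $\varepsilon\eta$, $\varepsilon\chi$ and $\varepsilon\kappa$. Here $\varepsilon\ge0$ is the Knudsen number, and $\eta,\chi,\kappa$ are arbitrary smooth nonnegative functions of $T$ and $\mu$. The Landau–Lifshitz currents are $J^\mu-\varepsilon(L\,\partial z)^\mu$, where the symmetric matrix $L\ge0$ is defined by

$$
\partial z\cdot L\,\partial z=2\eta T\,\partial^{\langle\mu}\beta^{\nu\rangle}\partial_{\langle\mu}\beta_{\nu\rangle}
+\chi T(\Delta^{\mu\nu}\partial_\mu\beta_\nu)^2-\kappa\,\Delta^{\mu\nu}\partial_\mu\alpha\,\partial_\nu\alpha .
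$$

As usual, $\Delta^{\mu\nu}=g^{\mu\nu}-u^\mu u^\nu$, and brackets denote the transverse symmetric traceless part.

On a lattice it is natural to redefine $z$ so that $J^0(z)$ is the full conserved density. To first order in $\varepsilon$, the dissipative flux then becomes $-\varepsilon[(L\partial z)^a-A^a(L\partial z)^0]$. To the same order, the ideal equations give $\partial z=\Gamma\nabla z$, where $\Gamma(Y_1,Y_2,Y_3)=(-A^{aT}Y_a,Y_1,Y_2,Y_3)$. Hence

$$
\partial_tU+\partial_aJ^a(U)=\varepsilon\,\partial_a(K^{ab}\partial_bz),\qquad K=\Gamma^TL\,\Gamma\ge0 . \tag{2}
$$

These are the relativistic Navier–Stokes equations in the density frame [14], and they are our target.

### B. Limit on the Lorentz factor

The models of Refs. [1–6] represent the ideal stress tensor with $Q$ fixed velocities $\vec c_i$:

$$
T^{\mu\nu}=\sum_{i=1}^Qg_i\,k_i^\mu k_i^\nu,\qquad k_i=(1,\vec c_i). \tag{3}
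$$

In quadrature models, $g_i$ collects all discrete momenta with velocity $\vec c_i$.

**Proposition 1.** *Suppose that, at some $\gamma>1$, Eq. (3) holds with $g_i\ge0$ for every direction of $\vec v$. Then $Q>4\gamma^2-7$.*

*Proof.* Equation (3) gives

$$
\sum_ig_i|\vec c_i-\vec v|^2=T^{aa}-2v^aT^{0a}+v^2T^{00}=P(3-v^2),\qquad \sum_ig_i\ge P(4\gamma^2-1).
$$

Some $\vec c_i$ therefore lies within a distance $\varrho$ of $\vec v$, where $\varrho^2=(3-v^2)/(4\gamma^2-1)$. So $Q$ balls of radius $\varrho$ cover the sphere of radius $v$.

If $\varrho<v$, each ball covers an area of at most $2\pi v^2(1-\sqrt{1-\varrho^2/v^2})\le2\pi\varrho^2$, and thus $Q\ge2v^2/\varrho^2$. If $\varrho\ge v$, the same inequality holds because $T^{\mu\nu}$ has rank four. Finally,

$$
\frac{2v^2}{\varrho^2}=4(\gamma^2-1)-\frac{6(\gamma^2-1)}{2\gamma^2+1}>4\gamma^2-7 .\qquad\square
$$

Nonnegative equilibria on the D3Q19 lattice are thus confined to $\gamma<2.55$, at any lattice speed. Reaching $\gamma=10$ takes more than 393 velocities. Raising the order of the equilibrium cannot remove this obstruction.

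## III. Improving the populations and the collision

### A. Populations on tilted hyperplanes

We fix the lattice speed $c_l=\delta x/\delta t$. We choose velocities with $\vec c_i\,\delta t\in\delta x\,\mathbb Z^3$ and weights $w_i>0$ such that

$$
\sum_iw_i=1,\qquad\sum_iw_i\vec c_i=0,\qquad\sum_iw_ic_i^ac_i^b=\theta\,\delta^{ab},\qquad|\vec c_i|<\theta . \tag{4}
$$

The smallest example is D3Q4, with $\vec c_i/c_l=(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$, $w_i=1/4$ and any $c_l>\sqrt3$. The D3Q19 lattice qualifies for $c_l>3\sqrt2$. These conditions do not involve the flow.

By (4), the covectors with components $\xi_{i\mu}=w_i(1,\vec c_i/\theta)$ are future timelike and satisfy $\sum_ik_i^\nu\xi_{i\mu}=\delta^\nu_\mu$. Each population $F_i$ has five components, and its equilibrium is

$$
M_i(U)=\xi_{i\mu}J^\mu(U),\qquad\text{so that}\qquad\sum_ik_i^\mu M_i=J^\mu . \tag{5}
$$

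This is the linear vector equilibrium of Ref. [7]. In relativity it has a geometric meaning: $M_i$ is the density of particle number and four-momentum on the spacelike hyperplane normal to $\xi_i$. Its properties are covariant forms of known facts [15,16], which we prove for completeness.

**Lemma 1.** *The function $X_i=\xi_{i\mu}X^\mu$ has a positive definite Hessian $W_i$. Its gradient maps the set $\{z:\beta\text{ future timelike}\}$ diffeomorphically onto $\mathcal C$.*

*Proof.* The measure $d\nu=(\xi_{i\mu}p^\mu)\,d\Gamma_p$ is positive, so $W_i=\int\phi\phi^Te^{z\cdot\phi}d\nu>0$. The domain is convex, so $\nabla X_i$ is an injective local diffeomorphism.

We have $\nabla X_i=X_i\,(1,\langle p\rangle)$. The mean $\langle p\rangle$ lies in the interior of the convex hull of the mass shell, and hence $\nabla X_i\in\mathcal C$.

Conversely, take $N(1,\bar p)\in\mathcal C$. The function $\beta\mapsto\ln\int e^{-\beta_\mu(p-\bar p)^\mu}d\nu$ on $\mathbb R^4$ is lower semicontinuous, and is finite exactly for future timelike $\beta$. It tends to infinity with $|\beta|$, because $\bar p$ is interior to the convex hull. It therefore has a minimum at a timelike $\beta$, where $\langle p\rangle=\bar p$. We then choose $\alpha$ to match $N$. $\square$

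Let $H_i$ be the Legendre transform of $X_i$, and put $H(F)=\sum_iH_i(F_i)$. This function is smooth and strictly convex on $\mathcal C^Q$, and

$$
\nabla H_i(M_i)=z,\qquad H_i''(M_i)=W_i^{-1},\qquad\sum_ik_i^\mu H_i(M_i)=-S^\mu . \tag{6}
$$

We write $H(F|G)=H(F)-H(G)-\nabla H(G)\cdot(F-G)$ for the relative entropy. For $G$ in a compact subset of $\mathcal C^Q$ and any $F\in\mathcal C^Q$,

$$
H(F|G)\ge C^{-1}\min(|F-G|^2,|F-G|). \tag{7}
$$

This follows from uniform convexity near $G$ and convexity along rays.

For a massless gas, $H_i$ is explicit. Write $F_i=(N,V^\nu)$ and use Minkowski products. Then

$$
P_i=\frac{V^2}{\xi_iV+\sqrt{(\xi_iV)^2+3\xi_i^2V^2}},\qquad
n_i=\frac{2N}{\sqrt{\xi_i^2+\xi_iV/P_i}},\qquad
H_i=-N\Big(4-\ln\frac{\pi^2n_i^4}{d_GP_i^3}\Big).
$$

*Other equations of state.* The results below also hold for a fluid without conserved charge and with a smooth pressure $P(e)$, as used with lattice QCD input. We require that $P(0)=0$, that $0<c_s^2=P'(e)\le1$, and that $e$ and $T$ both range over $(0,\infty)$. One drops $\alpha$ and takes $X^\mu=P\beta^\mu$ and $\mathcal C=\{E>|\vec j|\}$. Only Lemma 1 needs a new proof. In the fluid rest frame, the Hessian of $\xi_\mu X^\mu$ is the positive form

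$$
\frac{e+P}{T}\Big[\xi_0\Big(\frac{\delta T^2}{c_s^2T^2}+|\delta\vec v|^2\Big)+2\frac{\delta T}{T}\,\xi_a\delta v^a\Big].
$$

By Lorentz covariance, it suffices to check surjectivity for $\xi=(1,\vec0)$. This amounts to solving $v\,[E+P(E-|\vec j|v)]=|\vec j|$, which has a root in $[0,1)$ by continuity.

### B. Implementation of the scheme

At each node, put $U=\sum_iF_i$ and $f=F-M(U)$. Then $f$ lies in $\mathcal N=\{f:\sum_if_i=0\}$, which we equip with the product $\langle f,f'\rangle=\sum_if_i\cdot W_i^{-1}f_i'$.

The flux carried by $f$ is $(\Pi f)^a=\sum_ic_i^af_i$. The map $\Pi:\mathcal N\to\mathbb R^{15}$ is onto, since $f_i=w_ic_i^a\pi^a/\theta$ has flux $\pi$. Its adjoint is

$$
(\Pi^\dagger Y)_i=W_i\,(c_i^a-A^{aT})Y_a . \tag{8}
$$

Indeed, this array lies in $\mathcal N$ because $\sum_iW_i=W$ and $\sum_ic_i^aW_i=WA^{aT}$. Its product with any $f\in\mathcal N$ is $\Pi f\cdot Y$. It follows that $\Theta=\Pi\Pi^\dagger$ is positive definite.

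We fix a tolerance $\sigma>0$ and define the relaxation-time operator on $\mathcal N$:

$$
\mathcal T(U)=\varepsilon\,\Pi^\dagger\Theta^{-1}K\Theta^{-1}\Pi+\sigma^2 . \tag{9}
$$

It is self-adjoint, and it satisfies

$$
\mathcal T\ge\sigma^2,\qquad\Pi\mathcal T\Pi^\dagger=\varepsilon K+\sigma^2\Theta. \tag{10}
$$

Matching a diffusion matrix through the collision follows Ref. [11]. The symmetric form (9) makes that matching compatible with $H$. A small background relaxation time, here $\sigma^2$, is also used in Ref. [10].

Put $h=\varepsilon+\delta t$. One time step is

$$
F_i(\vec x+\vec c_i\delta t,\,t+\delta t)=F_i^*(\vec x,t),\qquad F^*=F+\delta t\,q . \tag{11}
$$

To find $q$, we compute the trial rate

$$
q=-(\mathcal T+\delta t/2)^{-1}f \tag{12}
$$

and accept it if, in this order,

$$
|f|+\sigma^2|q|\le\sigma|U|,\qquad F+\delta t\,q\in\mathcal C^Q,\qquad H(F+\delta t\,q)\le H(F). \tag{13}
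$$

Otherwise we use $q=-f/h$. Entropy control of the collision and local fallback steps are ideas taken from Ref. [17].

On D3Q4 a node stores 20 numbers. The trial rate is determined by $\Pi q=-\Theta[\varepsilon K+(\sigma^2+\delta t/2)\Theta]^{-1}\Pi f$, which requires one positive definite $15\times15$ solve.

### C. Positivity, H-theorem and shock waves

**Theorem 1.** *Let $\varepsilon\ge0$ and $\delta t,\sigma>0$ be arbitrary. Let the initial populations lie in $\mathcal C$, as the equilibria of any physical data do. Then, at all nodes and all times:*

1. *$F_i$ and $U$ lie in $\mathcal C$, so that $n>0$, $P>0$ and $|\vec v|<1$;*
2. *the collision conserves particle number, energy and momentum;*
3. *$H(F^*)\le H(F)$, so that the total entropy $-\sum_{\vec x}H$ never decreases.*

*Proof.* Both rates lie in $\mathcal N$, which gives conservation. An accepted step has the other properties by (13). A rejected step gives $F^*=(1-\omega)F+\omega M$ with $\omega=\delta t/h\in(0,1]$. This lies in $\mathcal C^Q$ by Lemma 1 and convexity. Since $\sum_if_i=0$, Eq. (6) gives $H(F)-H(M)=H(F|M)$, and so

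$$
H(F^*)-H(F)\le-\frac{\delta t}{h}\,H(F|M). \tag{14}
$$

Streaming only permutes the values of each $F_i$ among the nodes, and $\mathcal C$ is closed under addition. $\square$

On $\mathcal C$, the linear functional $N+E$ is comparable to the norm (use $E$ when there is no charge). Since $\sum_iF_i=\sum_iM_i=U$, we always have

$$
|F|+|M(U)|\le C|U|. \tag{15}
$$

The scheme also selects the right discontinuities, by an argument of Lax–Wendroff type.

**Proposition 2.** *Let $h,\sigma\to0$, with $\delta x^3\sum_{\vec x}H$ bounded initially. Suppose that, on a finite time interval, $U$ stays in a compact subset of $\mathcal C$ and converges almost everywhere. Then the limit satisfies $\partial_\mu J^\mu=0$ and $\partial_\mu S^\mu\ge0$ in the sense of distributions.*

*Proof.* At accepted nodes, $H(F|M)\le C\sigma^2$ by (13). The total $H$ is bounded below, because $H(F)\ge-S^0(U)$. Summing (14) over the rejected nodes then shows that the space-time integral of $H(F|M)$ is $O(\sigma^2+h)$.

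By (7), $f\to0$ in $L^1$. Hence $H_i(F_i)-H_i(M_i)=z\cdot f_i+H_i(F_i|M_i)$ also tends to zero in $L^1$.

Now multiply the local conservation law and the inequality $H(F^*)\le H(F)$ by a nonnegative test function, and sum by parts along the links. Equations (5) and (6) identify the limits. $\square$

## IV. Convergence at arbitrary Lorentz factor and lattice speed

The tests (13) make Theorem 1 easy. However, they also make the collision discontinuous, and the fallback step has the wrong viscosity. We now show that neither feature spoils the accuracy.

We call $\bar U$ a *smooth viscous flow* on $[0,t_0]$ if, uniformly for small $\varepsilon$:

- its values lie in a compact subset of $\mathcal C$;
- its derivatives of each order are bounded;
- it solves (2) up to a residual that is $O(\varepsilon^2)$ together with its derivatives.

Such flows exist at any amplitude and any Lorentz factor. Given a smooth ideal flow $U^0$ on $[0,t_0]$, solve the linear symmetrizable hyperbolic system

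$$
\partial_tU^1+\partial_a\big(A^a(U^0)U^1\big)=\partial_a(K^{ab}\partial_bz)\big|_{U^0}
$$

and take $\bar U=U^0+\varepsilon U^1$.

Bars denote quantities evaluated on $\bar U$, and $\|\cdot\|_1=\delta x^3\sum_{\vec x}|\cdot|$.

**Theorem 2.** *Fix a lattice satisfying (4), a smooth viscous flow $\bar U$ and a time $t_*<t_0$. There are constants $\Lambda$ and $C$, independent of $\varepsilon$, $\delta t$ and $\sigma$, with the following property. Let*

$$
\Lambda h\le\sigma\le\sqrt h, \tag{16}
$$

*and start from $F=\bar M-(\bar{\mathcal T}+\delta t/2)\bar\Pi^\dagger\nabla\bar z$. Then, at every time step $t\le t_*$,*

$$
\|U-\bar U\|_1+\sum_a\Big\|\sum_ic_i^a\frac{F_i+F_i^*}{2}-\big(\bar J^a-\varepsilon\bar K^{ab}\partial_b\bar z\big)\Big\|_1\le C\sigma^2 . \tag{17}
$$

*In particular, for $\sigma=\Lambda h$ and $h\le\Lambda^{-2}$, the error is $O(\varepsilon^2+\delta t^2)$.*

The viscous flux is of order $\varepsilon$, so it is recovered with vanishing relative error whenever $\delta t^2\ll\varepsilon\ll1$. The lattice speed enters the constants but not the transport coefficients. For $\varepsilon=0$, the theorem gives second-order convergence to the relativistic Euler equations. If $\Lambda$ is not known, the choice $\sigma=h\ln(1/h)$ works for every flow once $h$ is small, at the cost of a factor $\ln^2h$.

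The proof uses the relative entropy method [18]. Condition (16) implies

$$
h\le\sigma/\Lambda,\qquad\sigma\le1/\Lambda,\qquad\sigma^2\le h .
$$

The constants $C$ below do not depend on $\Lambda$, which is taken large enough at finitely many points of the argument.

### A. Comparison populations

In this subsection, every $O(\cdot)$ also holds for derivatives. Let $\partial_i=k_i^\mu\partial_\mu$, and define

$$
(\mathcal DG)_i=\frac{G_i(\vec x+\vec c_i\delta t,t+\delta t)-G_i(\vec x,t)}{\delta t},\qquad
(\mathsf NG)_i=G_i-w_i\sum_jG_j .
$$

The operator $\mathsf N$ projects onto $\mathcal N$. The operator $\mathcal D$ is an average of $\partial_i$ along a link, and $\bar{\mathcal T}=O(h)$. Therefore $\mathcal G=-(\bar{\mathcal T}+\delta t/2)\mathsf N\mathcal D$ gains one power of $h$ each time it is applied. We set

$$
\bar f=\mathcal G\bar M+\mathcal G^2\bar M,\qquad\bar F=\bar M+\bar f,\qquad\bar q=\mathsf N\mathcal D\bar F,\qquad\bar F^*=\bar F+\delta t\,\bar q .
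$$

Both $\bar f$ and $\bar q$ lie in $\mathcal N$. Since $\bar f-\mathcal G\bar F=-\mathcal G^3\bar M$,

$$
\bar f=-(\bar{\mathcal T}+\delta t/2)\,\bar q+O(h^3). \tag{18}
$$

Put $\hat q=\bar\Pi^\dagger\nabla\bar z$. Equation (2) gives $\partial_t\bar z=-\bar A^{aT}\partial_a\bar z+O(h)$. By (8), $\partial_i\bar M_i=\bar W_i\partial_i\bar z=\hat q_i+O(h)$. Hence

$$
\bar q=\hat q+O(h),\qquad\bar f=-(\bar{\mathcal T}+\delta t/2)\,\hat q+O(h^2). \tag{19}
$$

Taylor expansion along the links now gives

$$
(\mathcal D\bar F)_i=\partial_i\big(\bar F_i+\tfrac{\delta t}{2}\partial_i\bar F_i\big)+O(h^2)=\partial_i(\bar M-\bar{\mathcal T}\hat q)_i+O(h^2).
$$

We sum over $i$ and use (5), (10) and (2):

$$
\sum_i(\mathcal D\bar F)_i=\partial_\mu\bar J^\mu-\partial_a\big[(\varepsilon\bar K+\sigma^2\bar\Theta)^{ab}\partial_b\bar z\big]+O(h^2)=O(\sigma^2).
$$

Consequently, the shifted values $\bar F_i^+=\bar F_i(\vec x+\vec c_i\delta t,t+\delta t)$ satisfy

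$$
\bar F^+=\bar F^*+O(\delta t\,\sigma^2). \tag{20}
$$

### B. The trial step near equilibrium

Fix a compact convex set $\mathcal K\subset\mathcal C$ containing a uniform neighbourhood of the values of $\bar U$. For $U\in\mathcal K$ and small $f,D$, define $\psi$ by

$$
\int_0^1\nabla H(M+f+\lambda D)\,d\lambda=(z,\dots,z)+H''(M)\,(f+D/2)+\psi(U,f,D). \tag{21}
$$

By (6), $\psi$ is smooth and vanishes to second order at $f=D=0$. With $\ell=|f|+|D|$, both $\psi$ and $\partial_U\psi$ are $O(\ell^2)$, while $\partial_{f,D}\psi=O(\ell)$.

For $U\in\mathcal K$, the spectrum of $\mathcal T+\delta t/2$ lies in $[\sigma^2+\delta t/2,\,Ch]$. The trial rate therefore obeys

$$
f+\tfrac{\delta t}{2}q=-\mathcal Tq,\qquad(\sigma^2+\delta t)|q|\le C|f|,\qquad|f|\le Ch|q| . \tag{22}
$$

**Lemma 2.** *There is a constant $c_0>0$ such that, for large $\Lambda$, the trial step is accepted whenever $U\in\mathcal K$ and $|f|\le c_0\sigma$.*

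*Proof.* On $\mathcal K$, $|U|$ is bounded below. So for small $c_0$ the first test in (13) follows from (22). The second holds because $F+\delta t\,q$ is within $C\sigma$ of $M(U)$.

For the third, (22) gives $|\psi(U,f,\delta t\,q)|\le C|f|^2\le C\sigma h|q|$. We multiply (21) by $q\in\mathcal N$ and obtain

$$
\frac{H(F+\delta t\,q)-H(F)}{\delta t}=-\langle q,\mathcal Tq\rangle+q\cdot\psi\le-(C^{-1}\sigma^2-C\sigma h)|q|^2\le0 .\qquad\square
$$

### C. Relative entropy in one collision

Fix a node and a time, and put $r=F-\bar F$. Note that $|U-\bar U|\le C|r|$. We claim that, for every $F\in\mathcal C^Q$,

$$
B:=H(F^*|\bar F^*)-H(F|\bar F)\le C\delta t\,\big[H(F|\bar F)+h^4\big]. \tag{23}
$$

No bound on the numerical solution is assumed. We will use the identity

$$
H(F|G')=H(F|G)+H(G|G')+[\nabla H(G)-\nabla H(G')]\cdot(F-G). \tag{24}
$$

It gives

$$
B=H(F^*)-H(F)-\delta t\,\nabla H(\bar F^*)\cdot q+H(\bar F|\bar F^*)-[\nabla H(\bar F^*)-\nabla H(\bar F)]\cdot r .
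$$

Here $\nabla H_i(\bar F_i^*)=\bar z+O(h)$, $\sum_iq_i=0$ and $H(\bar F|\bar F^*)=O(\delta t^2)$. By (8) and (19), the last bracket is $\delta t\,[y+O(h)]$, where $y_i=(c_i^a-\bar A^{aT})\partial_a\bar z$. Hence

$$
B\le H(F^*)-H(F)+\delta t\,\big[|y\cdot r|+Ch(1+|q|+|r|)\big]. \tag{25}
$$

Choose a fixed $r_0\in(0,1)$ such that $|r|\le r_0$ implies $U\in\mathcal K$. There are three cases.

*Case 1: $|r|>r_0$.* We have $h|q|\le C|U|\le C(1+|r|)$. For an accepted step this follows from the first test in (13) and $h\le\sigma$. For a rejected step it follows from (15). Theorem 1 and (25) then give $B\le C\delta t(1+|r|)$, and (23) follows from (7).

*Case 2: $|r|\le r_0$ and the trial step is rejected.* Lemma 2 gives $|f|>c_0\sigma\ge c_0\Lambda h$. Write $r=M(U)-\bar M+f-\bar f$. By (5),

$$
y\cdot[M(U)-\bar M]=\partial_a\bar z\cdot\big[J^a(U)-\bar J^a-\bar A^a(U-\bar U)\big]=O(|r|^2),
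$$

and so $|y\cdot r|\le C(|r|^2+|f|+h)$. Moreover, $h|q|=|f|$, and $f$ is bounded by (15). Inserting (14) and (7) in (25),

$$
\frac{B}{\delta t}\le-\frac{|f|^2}{Ch}+C|f|+Ch+C|r|^2\le C|r|^2
$$

for large $\Lambda$. Thus the fallback step occurs only where its own entropy production outweighs its error.

*Case 3: $|r|\le r_0$ and the trial step is accepted.* Now $|f|+\delta t|q|\le C\sigma$, by (13) and (22). Put $d=q-\bar q\in\mathcal N$, $F_\lambda=F+\lambda\delta t\,q$ and $\bar F_\lambda=\bar F+\lambda\delta t\,\bar q$ for $0\le\lambda\le1$. These states lie in a fixed compact convex subset of $\mathcal C^Q$. Differentiation gives

$$
\begin{aligned}
\frac1{\delta t}\frac{d}{d\lambda}H(F_\lambda|\bar F_\lambda)={}&d\cdot[\nabla H(F_\lambda)-\nabla H(\bar F_\lambda)]\\
&+\bar q\cdot[\nabla H(F_\lambda)-\nabla H(\bar F_\lambda)-H''(\bar F_\lambda)(F_\lambda-\bar F_\lambda)].
\end{aligned}
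$$

The second line is at most $C(|r|^2+\delta t^2|d|^2)$. We integrate the first line using (21), (22) and (18). The terms in $z$ and $\bar z$ drop out because $d\in\mathcal N$. With $\bar\psi=\psi(\bar U,\bar f,\delta t\,\bar q)$, we obtain

$$
\begin{aligned}
\frac{B}{\delta t}\le{}&-\langle d,\mathcal Td\rangle-d\cdot[H''(M)\mathcal T-H''(\bar M)\bar{\mathcal T}]\,\bar q+d\cdot(\psi-\bar\psi)\\
&+C\big(h^3|d|+|r|^2+\delta t^2|d|^2\big).
\end{aligned} \tag{26}
$$

On $\mathcal K$, the operator $\mathcal T$ and its derivative in $U$ are $O(h)$. The second term is therefore at most $Ch|r||d|$. Next, subtracting (18) from $f=-(\mathcal T+\delta t/2)q$ gives

$$
|f-\bar f|\le Ch\,(|d|+|r|+h^2).
$$

The bounds on the derivatives of $\psi$, together with $\sigma^2\le h$, yield

$$
|\psi-\bar\psi|\le C\sigma\big(|f-\bar f|+\delta t|d|\big)+C\sigma^2|r|\le C\sigma h|d|+Ch(|r|+h^2).
$$

Since $\delta t^2\le\sigma h$, Eq. (26) becomes

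$$
\frac{B}{\delta t}\le-(C^{-1}\sigma^2-C\sigma h)|d|^2+Ch(|r|+h^2)|d|+C|r|^2 .
$$

For large $\Lambda$, the first bracket is at least $\sigma^2/(2C)$. Young's inequality and $h\le\sigma$ then give $B\le C\delta t(|r|^2+h^4)$.

In Cases 2 and 3, $|r|^2\le C\,H(F|\bar F)$ by (7). This proves (23).

### D. Global error

For every $x\ge0$ we have

$$
\sigma^2x\le\sigma^4+\min(x^2,x). \tag{27}
$$

Combining (24) with (20), (27) and (7),

$$
H(F^*|\bar F^+)\le H(F^*|\bar F^*)+C\delta t\,\sigma^2|F^*-\bar F^*|+C\delta t^2\sigma^4\le(1+C\delta t)H(F^*|\bar F^*)+C\delta t\,\sigma^4 .
$$

Let $\mathcal E(t)=\delta x^3\sum_{\vec x}H(F|\bar F)$. Streaming is exact and $H$ is a sum over $i$, so $\delta x^3\sum_{\vec x}H(F^*|\bar F^+)=\mathcal E(t+\delta t)$. With (23),

$$
\mathcal E(t+\delta t)\le(1+C\delta t)\,\mathcal E(t)+C\delta t\,\sigma^4 .
$$

By (19), the initial populations differ from $\bar F$ by $O(h^2)$. They therefore lie in $\mathcal C$, and $\mathcal E(0)=O(h^4)$. Iterating, $\mathcal E\le C\sigma^4$ up to time $t_*+\delta t$. Equations (7) and (27) now give

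$$
\|F-\bar F\|_1+\|F^*-\bar F^+\|_1\le C\sigma^2 .
$$

Summing over $i$ bounds the first term of (17). For the second, (19) and (20) give $(\bar F+\bar F^+)/2=\bar M-\bar{\mathcal T}\hat q+O(h^2)$. By (5) and (10), the flux of this array is $\bar J^a-\varepsilon\bar K^{ab}\partial_b\bar z+O(\sigma^2)$. This completes the proof of Theorem 2. $\square$

## V. Comparison with other relativistic schemes

The model of Ref. [2] covers the region $\gamma<2$, $\zeta>1$ with 38 numbers per node. Theorems 1 and 2 cover the whole $(\gamma,\zeta)$ plane with 20. By Proposition 1, no model of the form (3), including the later ones [3–6], can have nonnegative and exact equilibria on that plane with a finite set of velocities.

Outside the lattice Boltzmann family, Xu and Wu [19] have obtained high-order schemes that preserve the physical bounds and satisfy fully discrete entropy inequalities, for the inviscid equations. Paquet, Singh and Teaney [20] discretize Eq. (2) so that the viscous terms produce entropy. We know of no earlier scheme for viscous relativistic flow with proofs of positivity, a fully discrete H-theorem and an error estimate. Even at $\varepsilon=0$, Theorem 2 provides a convergence result of the kind that Ref. [13] identifies as missing: it treats an over-relaxed lattice Boltzmann scheme for a nonlinear hyperbolic system.

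The results have four limitations.

- **Large Knudsen number.** Theorem 1 holds at any viscosity, but Theorem 2 concerns the hydrodynamic regime. At Knudsen numbers of order one, we make no claim of agreement with the Boltzmann equation. Kinetic solvers such as those of Ref. [5] remain the appropriate tools there.
- **Constants and shocks.** The constants $\Lambda$ and $C$ depend on the flow, including its largest Lorentz factor. For shocks we prove only the conditional statement of Proposition 2.
- **Superluminal links.** The lattice velocities exceed the speed of light, so the scheme is not exactly causal at finite $h$. Such links cannot be avoided. Nonnegative particle numbers with the exact current force $\vec v$ into the convex hull of the $\vec c_i$, and a polytope containing the unit ball has vertices outside it.
- **Performance.** We report no simulations. The cost of the local matrix solve and the best practical value of $\sigma$ remain to be measured.

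## VI. Conclusion

We have shown that scalar RLB equilibria with the exact stress tensor must lose positivity at high speed, whatever their order, unless the number of velocities grows at least like $\gamma^2$. Populations that carry particle number and four-momentum across tilted hyperplanes remove this restriction with four velocities.

With a relaxation operator that is symmetric in the entropy metric, and a local acceptance test, the scheme preserves the physical bounds and obeys an H-theorem for all data. For smooth flows at any Lorentz factor and temperature, it reproduces the prescribed dissipation with an error of second order in the Knudsen number and the time step. Natural next steps are a numerical study of viscous shock waves and the extension to expanding geometries.
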